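\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{assO}{Assumption O}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\iic}{\mathsf{IIC}}
\newcommand{\Bb}{\mathsf{Bb}}
\newcommand{\Piic}{\mathbb P_{\scriptscriptstyle\mathsf{IIC}}}
\newcommand{\Eiic}{\mathbb E_{\scriptscriptstyle\mathsf{IIC}}}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\cn}[1]{\overset{#1}{\longleftrightarrow}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
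\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title[Volume and resistance of the high-dimensional IIC]{A short proof of the volume and resistance estimates for the high-dimensional IIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heydenreich, van der Hofstad and Hulshof derived the exit times of random walk on the high-dimensional incipient infinite cluster, and on its backbone, from volume and resistance estimates for five families of balls. We prove all of these estimates by one short argument. It uses a BK inequality for connections to infinity, a maximal inequality for open paths, and a single test function. Their assumption on the scaling limit of the backbone is not needed, and the bounds hold for all radii.
\end{abstract}
\maketitle

\section{Introduction and main results}

The \emph{incipient infinite cluster} (IIC) is a critical percolation cluster conditioned to be infinite. In high dimensions it resembles a critical branching process conditioned to survive: a thin backbone leads from the origin to infinity, and finite clusters hang from it. Random walk on such a graph is governed by the volume of balls and by the effective resistance across them.

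Heydenreich, van der Hofstad and Hulshof \cite{HHH} estimated these two quantities for intrinsic and Euclidean balls, in the IIC and in its backbone, for finite-range and long-range percolation. The estimates form their main theorem, ``Most balls are good'' \cite[Theorem 2.6]{HHH}. We give a shorter proof, which uses the branching picture directly.

\subsubsection*{Our contribution}
\begin{enumerate}
\item We prove the five parts of the main theorem together; see Theorem \ref{th:main}. All five lower bounds on the resistance come from the same test function.
\item For long-range models, \cite{HHH} assumes that the backbone converges to a Brownian or stable motion (Assumption S there), and its Euclidean estimates require the radius to exceed a threshold that depends on the error probability. We remove both restrictions.
\item Besides the BK and Harris inequalities, we take from percolation theory only the existence of the IIC and the mean-field bounds of Theorem \ref{th:mf}. The Euclidean one-arm bound is a hypothesis in one part of the main theorem, as it is in \cite{HHH}. Appendix \ref{app} derives it from the same bounds for finite-range models.
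\end{enumerate}

The consequences for random walk are summarized in the next theorem, which contains \cite[Theorems 0 and 1.2]{HHH}. The models and their decay exponent $\alpha$ are defined below; finite-range models have $\alpha=\infty$. Let $\dist$ be the graph distance along open edges, and put
\[
Q_r=\{x\in\Zd:|x|\le r\},\qquad B_r=\{x\in\Zd:\dist(0,x)\le r\}.
\]
For simple random walk from $0$ in the configuration $\omega$, write $P_\omega$ and $E_\omega$ for its law and expectation, $p_n(0,0)$ for its return probability, $W_n$ for its range at time $n$, and $T_A$ for its exit time from $A$.

\begin{theorem}[Random walk exponents]\label{th:walk}
In high dimensions, almost surely under the IIC-measure $\Piic$,
\begin{equation}\label{e:AO}
\lim_{n\to\infty}\frac{\log p_{2n}(0,0)}{\log n}=-\frac23,\qquad
\lim_{n\to\infty}\frac{\log|W_n|}{\log n}=\frac23,\qquad
\lim_{r\to\infty}\frac{\log E_\omega T_{B_r}}{\log r}=3 .
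\end{equation}
If $\alpha>4$, in particular for finite-range models, then almost surely
\begin{equation}\label{e:six}
\lim_{r\to\infty}\frac{\log E_\omega T_{Q_r}}{\log r}=6 .
\end{equation}
For every model there are $C,q>0$ such that, for all $r,\lambda\ge1$,
\begin{equation}\label{e:lrp}
\int P_\omega\big(T_{Q_r}>\lambda r^{3(4\wedge\alpha)/2}\big)\,\Piic(\mathrm d\omega)\le C\lambda^{-q}.
\end{equation}
\end{theorem}

\subsection{High-dimensional percolation}

\subsubsection*{The models}
Under $\P_p$ the edges $\{x,y\}\subset\Zd$ are open independently, with probability $pD(x-y)$. The probability distribution $D$ on $\Zd\setminus\{0\}$ is one of the following:
\begin{itemize}
\item uniform on $\{|x|=1\}$ (nearest-neighbor);
\item uniform on $\{0<\|x\|_\infty\le L\}$ (finite-range spread-out);
\item proportional to $(1\vee|x|/L)^{-d-\alpha}$, with $\alpha>0$ and $\alpha\ne2$ (long-range spread-out).
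\end{itemize}
Throughout, $s=2\wedge\alpha$. Let $\Ccal(x)$ be the cluster of $x$, $\tau_p(x)=\P_p(0\conn x)$ and $\chi(p)=\sum_x\tau_p(x)$. At the critical point we write $\P=\P_{p_c}$ and $\tau=\tau_{p_c}$. The constants $c,C>0$ depend only on the model.

\subsubsection*{The triangle condition}
Put $\triangle=\sum_{x,y}\tau(x)\tau(y-x)\tau(y)$. By \emph{high dimensions} we mean $d\ge19$ for the nearest-neighbor model, and $d>3s$ with $L$ sufficiently large for the spread-out models. This is the setting of \cite{HHH}, in which the lace expansion converges. It is described there by the strong triangle condition $\triangle=1+O(\beta)$, with $\beta=1/(2d)$ or $\beta=L^{-d}$ small.

\subsubsection*{The IIC-measure}
For $p<p_c$ let $\Q_p(\Acal)=\E_p[|\Ccal(0)|\ind_\Acal]/\chi(p)$. In high dimensions,
\begin{equation}\label{e:iic}
\Piic(\Acal)=\lim_{p\uparrow p_c}\Q_p(\Acal)
\end{equation}
exists for cylinder events $\Acal$, and defines a probability measure under which $\iic=\Ccal(0)$ is infinite \cite{HJ,HHHa}. Conditioning one edge to be open raises $\E_p|\Ccal(0)|$ to at most $3\chi(p)$. Hence the degree $\mu_x$ of a vertex satisfies $\Eiic\mu_x\le3p_c$, and $\iic$ is locally finite.

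The \emph{backbone} $\Bb$ is the subgraph of $\iic$ induced by the vertices that have edge-disjoint open connections to $0$ and to infinity.

\subsubsection*{One assumption}
Part (a) of the main theorem has the following hypothesis.

\begin{assO}
For all $r>0$, $\P(0\conn Q_r^c)\le Cr^{-2}$.
\end{assO}

It forces $s=2$, since for $r\ge1$ a single edge connects $0$ to $Q_r^c$ with probability at least $cr^{-\alpha}$ in the long-range model.

\subsection{Discussion}

\subsubsection*{Literature}
Kesten \cite{Kes} and Barlow and Kumagai \cite{BK} studied random walk on critical trees through the decomposition into a backbone and finite branches. The reduction to volume and resistance estimates that we use is due to Barlow, J\'arai, Kumagai and Slade \cite{BJKS} and to Kumagai and Misumi \cite{KM}. Kozma and Nachmias \cite{KN09}, building on Nachmias and Peres \cite{NP}, proved \eqref{e:AO} for finite-range models. They proved Assumption O for these models in \cite{KN11}. Shorter proofs of that bound are in \cite{EGPS,PS}, and Hulshof \cite{Hul} treats the long-range one-arm exponent.

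Assumption S is the subject of \cite{HHHM}. For finite-range models, lower tails of the intrinsic distance were studied in \cite{HSap,CHS}. Scaling limits are now known for distances and resistances \cite{CCHS}, for large critical clusters \cite{BH}, and for random walk on them \cite{CCF}. These limit theorems are much finer than our estimates, and they rest on pointwise information about the finite-range two-point function. We use none of them.

\subsubsection*{Overview of the proofs}
Lemma \ref{lem:BK} says that under $\Piic$ a disjoint connection to infinity can be deleted, leaving a probability for ordinary critical percolation. Upper bounds on volumes then reduce to first moments. The lemma also shows that the finite clusters attached to the backbone are no larger than critical clusters.

The backbone has $O(n)$ edges within intrinsic distance $n$ of the origin. So a potential that decreases linearly along it, and is constant on the attached clusters, has energy $O(1/n)$. To bound a resistance from below, it remains to check that this potential vanishes on the relevant boundary. For Euclidean balls this follows from a maximal inequality, Lemma \ref{lem:max}, which takes the place of Assumption S.

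Lemma \ref{lem:BK} replaces both the limit reversal lemma and the Factorization Lemma in \cite{HHH}. The test function replaces the count of good and bad pivotal edges in \cite{HHH} and the count of lanes in \cite{KN09}.

Several steps are borrowed. The thinning argument in Lemma \ref{lem:crit} is Sapozhnikov's \cite{Sap}. Stopping at a thin level, in Lemmas \ref{lem:crit} and \ref{lem:vol}, is from \cite{NP,KN09}. The proof of Lemma \ref{lem:BK} is related to the proof in \cite{HJ} that the IIC has one end. Chaining with two consecutive increments, in Lemma \ref{lem:max}, goes back to Chentsov (see \cite{Bil}). The proof of \eqref{e:rad}, and the use of a long edge for \eqref{e:lrp}, follow ideas of \cite{HHH}.

\section{Definitions, known results and the main theorem}

Let $U_r$ be the set of vertices joined to $0$ by an open path inside $Q_r$, and put $U_r^{\Bb}=U_r\cap\Bb$ and $B_r^{\Bb}=B_r\cap\Bb$. For a subgraph $G$ of $\iic$, let $V_G(A)$ be the sum of the $G$-degrees of the vertices in $A$, and let $R_G$ be the effective resistance in $G$ with unit resistors. Thus
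\[
R_G(0,S)^{-1}=\inf\Big\{\sum_{\{x,y\}\in E(G)}(f(x)-f(y))^2:\ f(0)=1,\ f|_S=0\Big\}.
\]
We omit the subscript when $G=\iic$. Resistance is at most graph distance, and it can only increase when $G$ or $S$ is made smaller.

\begin{defn}[Good radii]
Each row of the table specifies a graph $G$, a ball $A$, a sink $S$, a length scale $\ell$ and an exponent $\kappa$.
\[
\begin{array}{ll|c|c|c|c|c}
 & & G & A & S & \ell & \kappa\\ \hline
\text{(a)}&\text{Euclidean} & \iic & U_r & \iic\setminus Q_r & r^2 & 2\\
\text{(b)}&\text{intrinsic} & \iic & B_r & \iic\setminus B_r & r & 2\\
\text{(c)}&\text{Euclidean, backbone} & \Bb & U_r^{\Bb} & \Bb\setminus Q_r & r^s & 1\\
\text{(d)}&\text{intrinsic, backbone} & \Bb & B_r^{\Bb} & \Bb\setminus B_r & r & 1\\
\text{(e)}&\text{modified Euclidean} & \text{edges of $\iic$ touching $Q_r$} & U_r & \Bb\setminus Q_r & r^s & 2
\end{array}
\]
In each case, the radius $r$ is \emph{$\lambda$-good} if
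\[
\lambda^{-1}\ell^\kappa\le V_G(A)\le\lambda\ell^\kappa,\qquad
\lambda^{-1}\ell\le R_G(0,S)\le\lambda\ell,\qquad
\max_{x\in A}R_G(0,x)\le\lambda\ell .
\]
\end{defn}

These conditions include those that define the five radius sets of \cite{HHH}. Case (e) corresponds to the walk that is stopped only when it leaves $Q_r$ along the backbone.

\begin{theorem}[Main theorem]\label{th:main}
Consider any of the cases \textup{(a)--(e)} in high dimensions, and in case \textup{(a)} suppose that Assumption O holds. Then, for all $r\ge1$ and $\lambda\ge1$,
\[
\Piic(r\text{ is $\lambda$-good})\ge1-C\lambda^{-1/5}
\qquad\text{and}\qquad
\Eiic[R_G(0,S)V_G(A)]\le C\ell^{\kappa+1}.
\]
\end{theorem}

The proof uses the following known bounds for ordinary percolation.

\begin{theorem}[Mean-field behavior \cite{AN,BA,HS90,HS94,HHS}]\label{th:mf}
In high dimensions $\triangle<\infty$, and for $p<p_c$ and $m,r\ge1$,
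\begin{gather}
\chi(p)\le C/(p_c-p),\qquad \P(|\Ccal(0)|\ge m)\le Cm^{-1/2},\label{e:mf1}\\
\sum_{|x|\le r}\tau(x)\le Cr^s,\qquad
\sum_{|x|>r}\tau_p(x)\le C\chi(p)^2r^{-s}.\label{e:mf2}
\end{gather}
\end{theorem}

The bounds \eqref{e:mf1} are the exponents $\gamma=1$ and $\delta=2$; for long-range models see \cite[Theorem 1.3]{HHS}. For finite-range models, the second bound in \eqref{e:mf2} follows from the exponent $\nu_2=1/2$ of Hara and Slade, and both bounds in \eqref{e:mf2} follow from the pointwise estimate in \cite{HMS}. Since \eqref{e:mf2} is usually stated in Fourier space, we recall the translation for all three models. On $[-\pi,\pi]^d$ we have $1-\hat D(k)\asymp|k|^s$, and the lace expansion gives
\[
0\le\hat\tau_p(k)\le\frac C{1-\hat D(k)},\qquad
\frac1{\hat\tau_p(k)}=\frac1{1+\hat\Pi_p(k)}-p\hat D(k),\qquad
|\hat\Pi_p(0)-\hat\Pi_p(k)|\le C[1-\hat D(k)],
\]
with $1+\hat\Pi_p$ bounded away from zero.\footnote{In \cite{HHS} the last bound has $1-(1-1/\chi(p))\hat D(k)$ on the right. It is proved by estimating the diagrams of \cite[Section 4]{BCHSS}, which are nondecreasing in $p$. One may therefore let $p\uparrow p_c$ on the right alone.} Consequently $\hat\tau_p(k)\le C|k|^{-s}$ and $\hat\tau_p(0)-\hat\tau_p(k)\le C\chi(p)^2|k|^s$. Average these inequalities over a centered Gaussian $k$ with covariance $r^{-2}I$, taken modulo $2\pi$. The result is
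\[
\sum_x e^{-|x|^2/2r^2}\tau_p(x)\le Cr^s,\qquad
\sum_x\big(1-e^{-|x|^2/2r^2}\big)\tau_p(x)\le C\chi(p)^2r^{-s}.
\]
Letting $p\uparrow p_c$ in the first sum gives \eqref{e:mf2}.

\subsubsection*{Paths and disjoint occurrence}
A \emph{path} has distinct edges and visits no vertex more than twice. This convention allows us to concatenate two edge-disjoint self-avoiding paths. A \emph{ray} is an infinite open self-avoiding path. We write $\{x\cn{n}y\}$ if an open path of length at most $n$ joins $x$ to $y$, and $\{x\cn{n,r}y\}$ if some such path leaves $x+Q_r$. These events and $\{x\conn y\}$ are the \emph{connection events}.

An event $\Acal$ is \emph{finitary} if there is a family of finite edge sets, its \emph{witnesses}, such that $\Acal$ occurs exactly when some witness is open. As usual, $\circ$ denotes occurrence with disjoint witnesses, and the BK inequality states that $\P_p(\Acal\circ\Acal')\le\P_p(\Acal)\P_p(\Acal')$. The event $\Acal\circ\{w\conn\infty\}$ means that some open witness of $\Acal$ is edge-disjoint from some ray starting at $w$. An event occurs \emph{off} an edge set $F$ if it occurs once all edges in $F$ are closed.

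\subsubsection*{Bushes}
A vertex $y\in\iic$ lies in $\Bb$ exactly when no single edge separates it from both $0$ and infinity. Indeed, if there is no such edge, Menger's theorem gives two edge-disjoint paths from $y$, each infinite or ending at $0$. If they are of the same kind, reroute one of them along a path that joins their union to $0$ or to infinity.

Hence the components of $\iic\setminus\Bb$, which we call \emph{bushes}, are finite, and each is attached to $\Bb$ by a single edge. An open path that starts in $\Bb$, and that is infinite or ends in $\Bb$, never enters a bush. In particular $B_r^{\Bb}$ and $U_r^{\Bb}$ are the balls of the graph $\Bb$ itself. Let $\pi(x)$ be the backbone vertex to which the bush of $x$ is attached, with $\pi(x)=x$ for $x\in\Bb$, and put
\[
Z_n=\pi^{-1}(B_n^{\Bb})\supseteq B_n .
\]

\section{Short paths in critical percolation}

Let $\partial B_n=B_n\setminus B_{n-1}$ and
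\[
g_n(x)=\P(0\cn{n}x),\qquad \Gamma(n)=\sup_F\P(\partial B_n\ne\varnothing\text{ off }F),
\]
where the supremum is over all edge sets.

\begin{lemma}[Intrinsic balls at criticality]\label{lem:crit}
For integers $n\ge1$ and all $r>0$,
\[
\sum_xg_n(x)\le Cn,\qquad \sum_{|x|>r}g_n(x)\le Cn^2r^{-s},\qquad \Gamma(n)\le C/n .
\]
\end{lemma}

\begin{proof}
Delete each open edge independently with probability $1/(2n)$. A path of length at most $n$ survives with probability at least $1/2$, so $g_n\le2\tau_p$ for $p=p_c(1-1/(2n))$. Since $\chi(p)\le Cn$, the first two bounds follow from Theorem \ref{th:mf}. (For $r<1$ the first implies the second.)

For the third, work off a fixed edge set, and suppose that $\partial B_{3n}\ne\varnothing$ and $|\Ccal(0)|\le\eps n^2$. There is a first $j\in(n,2n]$ with $1\le|\partial B_j|\le\eps n$. Such a $j$ exists with probability at most $\Gamma(n)$. Condition on $j$ and on the edges touching $B_{j-1}$; the other edges remain independent. Off the revealed edges, some vertex of $\partial B_j$ must start a geodesic of length $n$. Therefore
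\[
\Gamma(3n)\le \frac{C}{\sqrt\eps\,n}+\eps n\,\Gamma(n)^2 .
\]
Take $\eps=1/(6K)$ with $K$ large. Then $n\Gamma(n)\le K$ implies $3n\Gamma(3n)\le3C\sqrt{6K}+K/2\le K$. Induction and the monotonicity of $\Gamma$ finish the proof.
\end{proof}

The second bound controls the endpoint of a short path. We now extend it to the whole path.

\begin{lemma}[Maximal inequality]\label{lem:max}
For integers $n\ge1$ and all $r>0$,
\[
\sum_y\P(0\cn{n,r}y)\le Cn^2r^{-s}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:crit} we may assume that $n\le r^s$ and sum only over $|y|\le r/2$. Let $\gamma$ be an open path from $0$ to $y$ of length at most $n$, with $|\gamma_t|>r$ for some $t$. Extend $\gamma$ to all integer times, by $0$ before its start and by $y$ after its end.

For $m\le2n$ a power of two, put $\rho_m=\frac r2(m/2n)^{1/8}$. Call $m$ \emph{dense} if at least $m$ times $j\in[t-3m,t+3m]$ satisfy $|\gamma_j-\gamma_t|\le\rho_m$. As $\rho_m\le r/2$, such times lie strictly between the start and the end of $\gamma$. So the largest $m$, which exceeds $n$, is not dense, whereas $m=1$ is. Choose a dense $m\le n$ such that $2m$ is not dense.

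Each of the intervals $[t-6m,t-3m)$ and $(t+3m,t+6m]$ then contains at least $m$ times at which $\gamma$ is farther than $\rho_{2m}$ from $\gamma_t$. Take such a time $i$ from the first interval, such a time $k$ from the second, and $j$ as above. This gives at least $m^3$ triples $i<j<k$ for which $(u,v,w)=(\gamma_i,\gamma_j,\gamma_k)$ satisfies
\[
|v-u|\wedge|w-v|>\delta_m:=\rho_{2m}-\rho_m=cr(m/n)^{1/8},
\]
and for which the event
\[
\{0\cn{n}u\}\circ\{u\cn{9m}v\}\circ\{v\cn{9m}w\}\circ\{w\cn{n}y\}
\]
occurs. A given $(u,v,w)$ comes from at most $2(2+3m\ind_{u=0})(2+3m\ind_{w=y})$ triples.

Apply Markov's inequality to this weighted count of $(u,v,w)$, use the BK inequality, and sum over $y$. By Lemma \ref{lem:crit}, the first and last connections contribute at most $Cn$ each, weights included. The two middle connections contribute at most $Cm^2\delta_m^{-s}$ each. Summing over the powers of two $m\le n$, we get
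\[
\sum_{|y|\le r/2}\P(0\cn{n,r}y)\le C\sum_m\frac{n^2(m^2\delta_m^{-s})^2}{m^3}
\le\frac{Cn^3}{r^{2s}}\sum_m\Big(\frac mn\Big)^{1-s/4}\le\frac{Cn^3}{r^{2s}}\le\frac{Cn^2}{r^s}.\qedhere
\]
\end{proof}

\section{A BK inequality for connections to infinity}

The next lemma is the only step in the proof of Theorem \ref{th:main} that returns to the limit \eqref{e:iic}.

\begin{lemma}[Deleting a ray]\label{lem:BK}
For every edge set $F$, every $\xi\in\{0,1\}^F$, every finitary event $\Acal$ and every vertex $w$,
\[
\Piic\big(\omega|_F=\xi,\ \Acal\circ\{w\conn\infty\}\text{ occurs off }F\big)\le\P(\omega|_F=\xi)\,\P(\Acal).
\]
\end{lemma}

\begin{proof}
By monotone limits we may assume that $\Acal$ has finitely many witnesses and that $F$ is finite; note that shrinking $F$ enlarges the event on the left. Let $\Lambda$ be a finite vertex set that contains $0$, $w$, and the endpoints of all edges in $F$ or in a witness. The \emph{outer clusters} are the clusters that remain when all edges with both ends in $\Lambda$ are closed.

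Let $\mathcal E_m$ be the event that $\omega|_F=\xi$ and that, for some open witness $I$ disjoint from $F$, the cluster of $w$ off $F\cup I$ has at least $m|\Lambda|$ vertices. It contains the event in the lemma. It is an increasing union of cylinder events, so $\Piic(\mathcal E_m)\le\liminf_{p\uparrow p_c}\Q_p(\mathcal E_m)$.

Suppose that $\mathcal E_m\cap\{0\conn x\}$ occurs. The cluster of $w$ off $F\cup I$ is a union of outer clusters that meet $\Lambda$, so one of them, $K$, has at least $m$ vertices. If $x\in K$, then $\Acal\circ\{w\conn x\}$ occurs off $F$. If not, the outer cluster of $x$ is disjoint from $K$, and it meets $\Lambda$ because $0\conn x$. In that case $\{|\Ccal(u)|\ge m\}\circ\{v\conn x\}$ occurs for some $u,v\in\Lambda$.

Use independence and the BK inequality, sum over $x$, and divide by $\chi(p)$:
\[
\Q_p(\mathcal E_m)\le\P_p(\omega|_F=\xi)\,\P(\Acal)+|\Lambda|^2\,\P(|\Ccal(0)|\ge m).
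\]
Now let $p\uparrow p_c$ and then $m\to\infty$.
\end{proof}

A \emph{diagram} is an event $\Dcal=\Acal_1\circ\dots\circ\Acal_k\circ\{w\conn\infty\}$, where $k\le4$ and the $\Acal_i$ are connection events. Its \emph{weight} is $\|\Dcal\|=\prod_i\P(\Acal_i)$. The paths realizing $\Dcal$ use at most $20$ edges at any vertex $y$, and $\P(\mu_y\ge j)\le p_c^j/j!$. So Lemma \ref{lem:BK} with $F=\varnothing$ and the BK inequality give
\begin{equation}\label{e:diag}
\Piic(\Dcal)\le\|\Dcal\|,\qquad
\Piic(\Dcal,\ \mu_y\ge20+j)\le\frac{p_c^j}{j!}\|\Dcal\|,\qquad
\Eiic[\mu_y\ind_\Dcal]\le C\|\Dcal\| .
\end{equation}

\begin{defn}[Weight of a random set]
A random set $Y\subseteq\iic$ has \emph{weight at most $M$} if to each $y\in\Zd$ we can assign a deterministic family of diagrams, one of which occurs whenever $y\in Y$, so that the total weight of all the families is at most $M$. It has \emph{backbone weight at most $M$} if moreover $Y\subseteq\Bb$ and the diagram can always be realized by paths in $\Bb$.
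\end{defn}

Let $\Lambda\subseteq\Zd$ be deterministic and let $h\ge1$ be an integer. A bush attached to $y\in\Bb$ by the edge $\{y,v\}$ is \emph{$h$-tall in $\Lambda$} if its restriction to $\Lambda$ contains $v$ and has a vertex at distance $h$ from $v$, the distance being measured in that restriction.

\begin{lemma}[Volume and bushes]\label{lem:bush}
If $Y$ has weight at most $M$, then $\Eiic V(Y)\le CM$. If $Y$ has backbone weight at most $M$, then also
\begin{align}
\Piic(\text{a bush attached to $Y$ is $h$-tall in $\Lambda$})&\le CM/h,\label{e:tall}\\
\Piic(\text{a bush attached to some $y\in Y$ leaves $y+Q_r$})&\le M\,\P(0\conn Q_r^c).\label{e:wide}
\end{align}
\end{lemma}

\begin{proof}
The volume bound follows by summing \eqref{e:diag}. For the other two bounds, fix $y$ and one of its diagrams $\Dcal$, and suppose that $\Dcal$ is realized in $\Bb$.

If a bush at $y$ leaves $y+Q_r$, then $\{y\conn(y+Q_r)^c\}$ occurs disjointly from $\Dcal$. By Lemma \ref{lem:BK} this has probability at most $\|\Dcal\|\,\P(0\conn Q_r^c)$, which gives \eqref{e:wide}.

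Next, suppose that a given finite graph $H$ is a bush attached by $\{y,v\}$. This prescribes the states $\xi$ of the set $F$ of edges touching $H$, and $\Dcal$ occurs off $F$. By Lemma \ref{lem:BK}, the probability is at most
\[
\P(\omega|_F=\xi)\,\|\Dcal\|=p_cD(v-y)\,\P\big(\text{the cluster of $v$ off the edge $\{y,v\}$ is $H$}\big)\,\|\Dcal\| .
\]
The sum over all $H$ that are $h$-tall in $\Lambda$, and then over $v$, is at most $p_c\Gamma(h)\|\Dcal\|$. Lemma \ref{lem:crit} now gives \eqref{e:tall}.
\end{proof}

\section{Upper bounds}

For $y\in\Bb$, let $a(y)$ be the endpoint on the side of $y$ of the last edge that is pivotal for $\{0\conn y\}$, with $a(y)=0$ if there is no such edge. Put
\[
\Sigma_n=\{y\in\Bb:\dist(0,a(y))\le n\}\supseteq B_n^{\Bb}.
\]

\begin{lemma}[Weights of balls]\label{lem:weights}
Let $n\ge1$ be an integer and $r\ge1$. The sets $B_n$, $B_n\setminus U_r$ and $U_r$ have weights at most $Cn^2$, $Cn^3r^{-s}$ and $Cr^{2s}$, respectively. The sets $U_r^{\Bb}$ and $\Sigma_n$ have backbone weights at most $Cr^s$ and $Cn$, respectively.
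\end{lemma}

\begin{proof}
Take a self-avoiding open path from $0$ to $y$ and a ray from $0$. If $z$ is the last vertex of the ray on the path, we obtain the diagram
\begin{equation}\label{e:Y}
\{0\conn z\}\circ\{z\conn y\}\circ\{z\conn\infty\}.
\end{equation}
For $y\in B_n$, choose the path to be a geodesic. Both finite pieces have length at most $n$, so the total weight is at most $(\sum_xg_n(x))^2\le Cn^2$. If moreover $y\notin U_r$, one of the two pieces moves farther than $r/2$ from its starting point, and Lemma \ref{lem:max} gives the weight $Cn^3r^{-s}$. For $y\in U_r$, choose the path inside $Q_r$. Then $y,z\in Q_r$, and the weight is at most $(\sum_{x\in Q_{2r}}\tau(x))^2\le Cr^{2s}$. For $y\in U_r^{\Bb}$, use $\{0\conn y\}\circ\{y\conn\infty\}$ and \eqref{e:mf2}.

Finally, let $y\in\Sigma_n$ and $a=a(y)$. By Menger's theorem there are two edge-disjoint self-avoiding open paths from $a$ to $y$. Since $y\in\Bb$, some ray from $y$ avoids all pivotal edges for $\{0\conn y\}$. Let $b$ be its last vertex on the union of the two paths. The two paths and the ray lie beyond the last pivotal edge, so they share no edge with a geodesic from $0$ to $a$. Thus
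\[
\{0\cn{n}a\}\circ\{a\conn y\}\circ\{y\conn b\}\circ\{b\conn a\}\circ\{b\conn\infty\}
\]
is realized in $\Bb$. Summing the weights over $a,y,b$ gives at most $Cn\triangle$.
\end{proof}

Let $\sigma_r$ be the length of a shortest path in $\Bb$ from $0$ to $Q_r^c$, so that $\sigma_r\le|U_r^{\Bb}|$. Let $\rad(U_r)$ be the largest distance from $0$ in the open subgraph induced by $U_r$.

\begin{lemma}[Distances in a Euclidean ball]\label{lem:dist}
For $r\ge1$ and integers $h\ge1$,
\begin{gather}
\Piic(\rad(U_r)>2h)\le Cr^s/h,\label{e:rad}\\
\Eiic[\sigma_rV(U_r)]\le Cr^{3s},\qquad \Eiic[\sigma_rV(U_r^{\Bb})]\le Cr^{2s}.\label{e:prod}
\end{gather}
\end{lemma}

\begin{proof}
A shortest path in $U_r$ from $0$ to $x$ runs in $U_r^{\Bb}$ up to $\pi(x)$, and then in one bush. If $|U_r^{\Bb}|\le h$ and no bush attached to $U_r^{\Bb}$ is $h$-tall in $Q_r$, its length is at most $2h$. So \eqref{e:rad} follows from Lemmas \ref{lem:bush} and \ref{lem:weights}.

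For $y\in U_r$, realize \eqref{e:Y} with $z\in Q_r$. The path from $0$ through $z$ to infinity lies in $\Bb$, so it visits at least $\sigma_r$ vertices $u\in Q_r$. Cutting it at $u$ gives one of the diagrams
\begin{align*}
\Dcal_{u,z,y}&=\{0\conn u\}\circ\{u\conn z\}\circ\{z\conn y\}\circ\{z\conn\infty\},\\
\Dcal'_{u,z,y}&=\{0\conn z\}\circ\{z\conn u\}\circ\{z\conn y\}\circ\{u\conn\infty\}.
\end{align*}
Hence $\sigma_rV(U_r)\le\sum_{u,z,y\in Q_r}\mu_y(\ind_{\Dcal_{u,z,y}}+\ind_{\Dcal'_{u,z,y}})$. By \eqref{e:diag}, the expectation is at most $C(\sum_{x\in Q_{2r}}\tau(x))^3\le Cr^{3s}$. For $y\in U_r^{\Bb}$ we can take $z=y$, which removes one factor.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{th:main}]
We may assume that $\lambda\ge2$. In all five cases $\Eiic V_G(A)\le\Eiic V(A)\le C\ell^\kappa$, by Lemmas \ref{lem:bush} and \ref{lem:weights}.

In cases (b) and (d) we have $R_G(0,S)\le2\ell$, and $R_G(0,x)\le\ell$ for $x\in A$. In cases (a), (c) and (e) we have $\ell=r^s$ and
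\[
R_G(0,S)\le\sigma_r\le|U_r^{\Bb}|,\qquad \max_{x\in A}R_G(0,x)\le\rad(U_r).
\]
By Markov's inequality and \eqref{e:rad}, the three upper bounds required of a $\lambda$-good radius fail with probability at most $C/\lambda$. The bound on $\Eiic[R_G(0,S)V_G(A)]$ is immediate in cases (b) and (d), and follows from \eqref{e:prod} in the others.
\end{proof}

\section{Lower bounds}

\begin{lemma}[The test function]\label{lem:res}
For integers $n\ge1$, $R(0,\iic\setminus Z_n)\ge n^2/V(B_n^{\Bb})$.
\end{lemma}

\begin{proof}
The function $f(x)=(1-\dist(0,\pi(x))/n)_+$ equals $1$ at the origin and vanishes outside $Z_n$. It changes only along backbone edges that touch $B_n^{\Bb}$, and by at most $1/n$ along each. Its energy is therefore at most $V(B_n^{\Bb})/n^2$.
\end{proof}

\begin{lemma}[Locating the support]\label{lem:loc}
For integers $n,h\ge1$ and all $r>0$,
\begin{align}
\Piic(Z_n\not\subseteq B_{n+h})&\le Cn/h,\label{e:loc1}\\
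\Piic(B_n^{\Bb}\not\subseteq Q_r)&\le C\sqrt{n/r^s},\label{e:loc2}\\
\Piic(Z_n\not\subseteq Q_r)&\le C\sqrt{n/r^2}\qquad\text{under Assumption O}.\label{e:loc3}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{e:loc1} follows from \eqref{e:tall} with $Y=\Sigma_n$ and $\Lambda=\Zd$. For the other two we may assume that $n\le r^s$.

Every self-avoiding open path from $0$ to a vertex $y\in\Sigma_n$ stays in $\Sigma_n$. Indeed, if $z$ lies on it, then $z\in\Bb$, and each pivotal edge for $\{0\conn z\}$ is also pivotal for $\{0\conn y\}$.

Suppose that $|\Sigma_n|\le N$ and that some $y\in B_n^{\Bb}$ lies outside $Q_r$. Take a self-avoiding open path from $0$ to $y$ and a ray from $y$ that are edge-disjoint. The path has length less than $N$, so $\{0\cn{2N,r}z\}\circ\{z\conn\infty\}$ occurs for each of the first $N$ vertices $z$ of the ray. Markov's inequality, \eqref{e:diag} and Lemma \ref{lem:max} give
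\[
\Piic(B_n^{\Bb}\not\subseteq Q_r)\le\frac{\Eiic|\Sigma_n|}N+\frac1N\sum_z\P(0\cn{2N,r}z)\le\frac{Cn}N+\frac{CN}{r^s}.
\]
The choice $N=\lceil\sqrt{nr^s}\,\rceil$ proves \eqref{e:loc2}. For \eqref{e:loc3}, combine \eqref{e:loc2} with \eqref{e:wide} for $Y=\Sigma_n$, both at radius $r/2$.
\end{proof}

\begin{lemma}[Volume of an intrinsic ball]\label{lem:vol}
For integers $n\ge1$ and all $\eps>0$, $\Piic(|B_n|\le\eps n^2)\le C\eps$.
\end{lemma}

\begin{proof}
If $|B_n|\le\eps n^2$, there is a first $j\in(n/2,n]$ with $1\le|\partial B_j|\le2\eps n$. Let $F$ be the set of edges touching $B_{j-1}$, and let $\xi=\omega|_F$. As $(F,\xi)$ ranges over its countably many possible values, the events $\{\omega|_F=\xi\}$ are disjoint. Each of them determines $\partial B_j$ and implies $\partial B_{\lceil n/2\rceil}\ne\varnothing$.

Since $\iic$ is infinite, some $w\in\partial B_j$ starts a ray off $F$. Apply Lemma \ref{lem:BK}, with $\Acal$ the sure event, and sum over $w$ and $(F,\xi)$:
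\[
\Piic(|B_n|\le\eps n^2)\le2\eps n\sum_{(F,\xi)}\P(\omega|_F=\xi)\le2\eps n\,\Gamma(\lceil n/2\rceil)\le C\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{th:main}]
Write $\lambda=4\theta^5$. We may assume that $\theta\ge2$, and we show that the lower bounds fail with probability at most $C/\theta$. Note that $V_G(A)\ge|A|$.

If $\ell<\theta^2$, then $|A|\ge1\ge\ell^\kappa/\lambda$. Also $R_G(0,S)\ge1/\mu_0\ge\ell/\lambda$ unless $\mu_0>\theta$, which has probability at most $C/\theta$.

Otherwise put $n=\lfloor\ell/\theta^2\rfloor\ge\ell/(2\theta^2)$. Outside an event of probability $C/\theta$,
\[
V(B_n^{\Bb})\le\theta n\qquad\text{and}\qquad S\cap Z_n=\varnothing .
\]
The first statement is Markov's inequality, since $B_n^{\Bb}\subseteq\Sigma_n$. The second follows from \eqref{e:loc3} in case (a), from \eqref{e:loc1} with $h=\lfloor r\rfloor-n\ge r/2$ in case (b), and from \eqref{e:loc2} in cases (c) and (e). It always holds in case (d). By monotonicity and Lemma \ref{lem:res},
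\[
R_G(0,S)\ge R(0,\iic\setminus Z_n)\ge n/\theta\ge\ell/\lambda .
\]

In cases (c) and (d), $S\cap Z_n=\varnothing$ also gives $A\supseteq B_n^{\Bb}$, so $|A|\ge n\ge\ell/\lambda$. In cases (a), (b) and (e), outside a further event of probability $C/\theta$,
\[
|B_n|\ge2n^2/\theta\qquad\text{and}\qquad|B_n\setminus A|\le n^2/\theta .
\]
The first inequality is Lemma \ref{lem:vol}. The second is trivial in case (b), and in cases (a) and (e) it follows from $\Eiic|B_n\setminus U_r|\le Cn^3/\ell\le Cn^2/\theta^2$. Hence $|A|\ge n^2/\theta\ge\ell^2/\lambda$. This completes the proof of Theorem \ref{th:main}.
\end{proof}

\section{Random walk: proof of Theorem \ref{th:walk}}

As in \cite{HHH}, we use the following case of \cite[Theorem 1.5(III)]{KM}. (That paper uses open balls, which changes only constants.) Consider a random infinite, connected, locally finite rooted graph. Suppose that for some $q>0$ and all $r,\lambda\ge1$, with probability at least $1-C\lambda^{-q}$,
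\[
\lambda^{-1}r^2\le V(B_r)\le\lambda r^2\qquad\text{and}\qquad R(0,B_r^c)\ge\lambda^{-1}r .
\]
Then \eqref{e:AO} holds almost surely, with $V(W_n)$ in place of $|W_n|$.

\begin{proof}[Proof of \eqref{e:AO}]
The hypothesis above is Theorem \ref{th:main}(b). By \eqref{e:diag} and Lemma \ref{lem:weights}, the probability that $B_n$ contains a vertex of degree at least $20+j$ is at most $Cn^2p_c^j/j!$. For $j=\lceil\log n\rceil$ this is summable in $n$. Since $W_n\subseteq B_n$, almost surely $|W_n|\le V(W_n)\le C|W_n|\log n$ for all large $n$.
\end{proof}

\begin{proof}[Proof of \eqref{e:six}]
Assumption O holds by Proposition \ref{prop:arm}. Fix $\eps\in(0,1)$. By \eqref{e:loc3}, \eqref{e:rad} and the Borel--Cantelli lemma, almost surely
\[
B_{r^{2-\eps}}\subseteq U_r\subseteq B_{r^{2+\eps}}
\]
for all large powers of two $r$. Since $T_{Q_r}=T_{U_r}$ is nondecreasing in $r$, the claim follows from the last limit in \eqref{e:AO} on letting $\eps\downarrow0$.
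\end{proof}

\begin{proof}[Proof of \eqref{e:lrp}]
Let $\varrho=(4\wedge\alpha)/2$, $\theta\ge1$ and $n=\lceil\theta r^\varrho\rceil$. We first show that
\begin{equation}\label{e:out}
\Piic(B_{n+1}\subseteq Q_r)\le C/\theta .
\end{equation}
If $\alpha\ge4$, the event implies $|U_r^{\Bb}|>n\ge\theta r^s$, and Markov's inequality applies.

Let $\alpha<4$, and let $B'$ be the intrinsic ball of radius $n$ formed using only edges inside $Q_r$. On the event in \eqref{e:out} we have $B'=B_n$, and all edges from $B'$ to $Q_r^c$ are closed. Condition on the edges inside $Q_r$. The density of $\Q_p$ with respect to $\P_p$ is increasing. By Harris's inequality, any finite set of other edges is therefore no more likely to be closed under $\Q_p$ than under $\P_p$. This statement concerns cylinder events, so it passes to $\Piic$. Each $x\in Q_r$ has $\sum_{y\notin Q_r}p_cD(y-x)\ge cr^{-\alpha}$, and hence
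\[
\Piic\big(B_{n+1}\subseteq Q_r,\ |B_n|>n^2/\theta\big)\le\exp(-cr^{-\alpha}n^2/\theta)\le e^{-c\theta}.
\]
Together with Lemma \ref{lem:vol}, this proves \eqref{e:out}.

Put $N=\theta^2(n+1)$. With probability at least $1-C\theta^{-1/5}$, there is a vertex $y\in B_{n+1}\setminus Q_r$ and the radius $N$ is $\theta$-good in case (b). On this event, two standard network inequalities (see \cite[(4)]{BGP} and \cite[Section 3.1]{KM}) give
\begin{gather*}
P_\omega(\text{the walk leaves $B_N$ before it hits $y$})\le\frac{\dist(0,y)}{R(0,B_N^c)}\le\frac1\theta,\\
E_\omega T_{B_N}\le R(0,B_N^c)\,V(B_N)\le2\theta N^3\le C\theta^{10}r^{3\varrho}.
\end{gather*}
So $P_\omega(T_{Q_r}>\theta^{11}r^{3\varrho})\le C/\theta$ on this event, and \eqref{e:lrp} holds with $q=1/55$.
\end{proof}

\appendix
\section{Proof of Assumption O for $\alpha>4$}\label{app}

This appendix is needed only for \eqref{e:six}. The result is known \cite{KN11,Hul}; we show that it follows from Lemma \ref{lem:crit}. Deriving a one-arm bound from a modulus of continuity is an idea used by Holmes and Perkins \cite{HP}, and the averaging over times is in the spirit of Garsia, Rodemich and Rumsey \cite{GRR}.

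\begin{prop}[Euclidean one-arm bound]\label{prop:arm}
In high dimensions, Assumption O holds for finite-range models and for long-range models with $\alpha>4$.
\end{prop}

\begin{proof}
Here $s=2$, and $\sum_{|x|\ge t}D(x)\le Ct^{-\alpha'}$ with $\alpha'=\alpha\wedge5>4$. Fix $a\in(0,1/8]$ with $\alpha'(1/2-a)\ge2$, and fix $\eps>0$ with $\eps^a=1/20$. Let $r\ge1$ and $n=\lceil r^2\rceil$. Since $\Gamma(n)\le C/n$, it suffices to bound by $C/n$ the probability that some geodesic $\gamma$ of length at most $n$ joins $0$ to $Q_r^c$.

Choose $i<j$ to maximize $|\gamma_j-\gamma_i|/(j-i)^a$, and put $l=j-i$ and $\Delta=|\gamma_j-\gamma_i|$. By maximality, $\Delta\ge r(l/n)^a$, and $\gamma$ moves by at most $\Delta/20$ in any $\eps l$ or fewer steps.

If $\eps l<1$, some edge of $\gamma$ has Euclidean length at least $\eps rn^{-a}$. By the BK inequality and Lemma \ref{lem:crit}, this has probability at most $Cn(rn^{-a})^{-\alpha'}\le C/n$.

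Otherwise, let $m$ be the power of two with $m\le\eps l<2m$. For $k=0,1,2,3$, let $t_k$ be the first time $t\ge i$ with $|\gamma_t-\gamma_i|\ge k\Delta/4$. On the block $[t_k,t_k+m)$,
\[
k\Delta/4-\Delta/20\le|\gamma_t-\gamma_i|\le k\Delta/4+\Delta/10 .
\]
So the four blocks are disjoint and in order, and points in consecutive blocks are at distance at least $\Delta/10>\delta_m:=r(m/n)^a$. Moreover $j>t_3+2m$, because $3\Delta/4+3\Delta/20<\Delta$. We obtain $m^4$ quadruples $(x_0,x_1,x_2,x_3)$ with the following properties:
\begin{enumerate}
\item[(i)] the four points lie in this order on a geodesic from $0$ to $x_3$ of length at most $n$;
\item[(ii)] $\dist(x_{k-1},x_k)\le2m/\eps$ and $|x_k-x_{k-1}|>\delta_m$ for $k=1,2,3$;
\item[(iii)] the geodesic extends at least $m$ steps beyond $x_3$.
\end{enumerate}
For a fixed quadruple, condition on $t=\dist(0,x_3)$ and on the edges touching $B_{t-1}$. This determines (i) and (ii), and (iii) has conditional probability at most $\Gamma(m)$. By the BK inequality and Lemma \ref{lem:crit}, the expected number of quadruples satisfying (i)--(iii) is at most $Cn(m^2\delta_m^{-2})^3/m$. The probability that there are at least $m^4$ of them is therefore at most
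\[
Cnm\,\delta_m^{-6}\le\frac Cn\Big(\frac mn\Big)^{1-6a}.
\]
Summing over the powers of two $m\le n$ gives $C/n$.
\end{proof}

\end{document}
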